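\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
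\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Spec}{Spec}

\title[Normal K\"ahler varieties with psef tangent sheaf]
{The structure of normal compact K\"ahler varieties\\ with pseudo-effective tangent sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a structure theorem for compact K\"ahler varieties with pseudo-effective tangent sheaf, assuming nothing about the singularities beyond normality.
After a finite quasi-\'etale cover, such a variety has an equidimensional holomorphic fibration onto a complex torus, all of whose fibers are irreducible and rationally chain connected.
If the variety is log canonical, then the fibration is flat with log canonical fibers.
An example shows that flatness fails in general.
The proof combines the passage to a klt model with a maximum principle on a space of holomorphic discs.
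\end{abstract}

\maketitle

\section{Introduction}

A compact K\"ahler manifold with semipositive tangent bundle is expected to be built from a complex torus and a rationally connected manifold.
For nef tangent bundles, this is a theorem of Demailly, Peternell and Schneider \cite{DPS94}.
We study the following weaker positivity condition on varieties with arbitrary normal singularities.

\begin{defn}[{\cite[Definition 2.1]{Mat23}}]
A torsion-free sheaf $\cV$ on a normal compact K\"ahler variety $X$ is \emph{pseudo-effective} if there is a K\"ahler form $\omega$ with the following property.
For each $m\geq 1$, the bundle $\Sym^m\cV$, on the open subset of $X_\reg$ where $\cV$ is locally free, has a singular Hermitian metric $h_m$ with $\sqrt{-1}\Theta_{h_m}\geq-\omega\otimes\mathrm{id}$.
\end{defn}

The curvature condition means that $\log|\theta|_{h_m^\vee}$ is $\omega$-psh for each local section $\theta$ of the dual bundle.
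For projective $X$, it is equivalent to require that the sheaves $\Sym^{[m]}\cV\otimes H$ be generically globally generated for one fixed ample $H$ \cite[Proposition 2.4]{Mat23}.

A manifold with pseudo-effective tangent bundle has a finite \'etale cover with a smooth maximal rationally connected (MRC) fibration onto a torus \cite{HIM22,MQ26}.
Projective klt varieties with positively curved or almost nef tangent sheaf are treated in \cite{IMZ}.
The results closest to ours are due to Matsumura and Zhong.
For a compact K\"ahler variety with quotient singularities and pseudo-effective tangent sheaf, they construct, on a quasi-\'etale cover, a flat fibration onto an \'etale quotient of a torus whose fibers are all klt and rationally connected \cite[Theorem 1.5]{MZa}.
For klt singularities, they construct a fibration onto a torus and describe its very general fiber.
This is conditional in \cite[Theorem 1.6]{MZa} and unconditional in \cite[Theorem 6.4]{MZb}.

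These proofs use the klt hypothesis through maximally quasi-\'etale covers, through the flatness criterion of \cite{CDM}, and through the fact that meromorphic maps from klt varieties to tori are holomorphic.
It is therefore natural to pose \cite[Problem 1.4]{MZa} without that hypothesis.

\begin{prob}\label{prob}
Let $X$ be a normal compact K\"ahler variety with pseudo-effective tangent sheaf.
Is the quotient of $X$ by chains of rational curves represented, after a quasi-\'etale cover, by a holomorphic map onto a torus?
If so, what are its special fibers?
\end{prob}

Our main result answers this problem.

\begin{thm}\label{thm-main}
Let $X$ be a normal compact K\"ahler variety with pseudo-effective tangent sheaf.
After replacing $X$ with a finite quasi-\'etale cover, there is a holomorphic fibration $\alpha\colon X\to A$ onto a complex torus with the following properties.
\begin{enumerate}
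\item[$(1)$] The map $\alpha$ is equidimensional, and it is a submersion on $X_\reg$.
\item[$(2)$] Every fiber is irreducible, regular in codimension one, and rationally chain connected.
\item[$(3)$] Outside a subset of $A$ of measure zero, the fibers are normal and have pseudo-effective tangent sheaf.
\item[$(4)$] If $X$ is log canonical, then $\alpha$ is flat and every fiber is normal and log canonical.
If $X$ is klt, then every fiber is a rationally connected klt projective variety.
\end{enumerate}
\end{thm}

In particular, $X$ is rationally chain connected as soon as none of its quasi-\'etale covers has a non-constant holomorphic map to a torus.
The MRC fibration of a resolution of $X$ may be finer than $\alpha$, and it need not be holomorphic on $X$.
The next theorem describes it.

\begin{thm}\label{thm-model}
The cover in Theorem \ref{thm-main} can be chosen so that there is a commutative diagram
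\[
\xymatrix{Y\ar[r]^{\pi}\ar[d]_{f}&X\ar[d]^{\alpha}\\ T\ar[r]&A}
\]
with the following properties.
The morphism $\pi$ is projective and bimeromorphic, $Y$ is klt, and $T_Y(-\log E)$ is pseudo-effective, where $E$ is the sum of the $\pi$-exceptional prime divisors.
The map $T\to A$ is the quotient of a complex torus by a subtorus.
The morphism $f$ is flat, and all its fibers are rationally connected klt projective varieties.
\end{thm}

Theorem \ref{thm-main} asserts neither flatness nor rationally connected fibers for general $X$, and both can fail.

\begin{thm}\label{thm-ex}
\begin{enumerate}
\item[$(1)$] There is a projective log canonical surface with pseudo-effective tangent sheaf, no quasi-\'etale cover of which has a fibration onto a torus with rationally connected general fiber.
\item[$(2)$] There is a normal projective variety with pseudo-effective tangent sheaf, no quasi-\'etale cover of which has a flat fibration onto a torus with rationally chain connected fibers.
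\end{enumerate}
\end{thm}

The proof of Theorem \ref{thm-main} has three steps.
First, we lift pseudo-effectivity to a klt model, to which \cite[Theorem 6.4]{MZb} applies.
For this we bound the poles of tensor fields along exceptional divisors, combining the residue method of \cite{GKKP11} with the theorem of Campana and P\u{a}un \cite{CP19}.
Second, we control every fiber by comparing such bounds with Lelong numbers.
This use of Lelong numbers goes back to \cite{DPS94}, and it appears on orbifold charts in \cite{CDM,MZa}.
Third, we show that an almost holomorphic map from $X$ onto a torus is holomorphic (Theorem \ref{thm-hol}).
Near a point of indeterminacy, Poletsky's theory gives discs in $X_\reg$ whose images in the torus have large energy.
Pseudo-effectivity lets us move these discs towards the good fibers, where the energy is much smaller, and a maximum principle gives a contradiction.

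For quotient singularities, \cite[Theorem 1.5]{MZa} also shows that the components of the singular locus dominate the base.
We do not prove this in general, and we leave the following open.

\begin{ques}
In Theorem \ref{thm-main}, does every component of $X_\sing$ dominate $A$?
Does every normal fiber have pseudo-effective tangent sheaf?
\end{ques}

\section{Preliminary results}

A fibration is a proper surjective morphism with connected fibers, and fibers carry their natural complex structure.
We write lc for log canonical and $a_X(S)$ for the log discrepancy of a divisor $S$ over $X$.
We use the minimal model program (MMP) and the vanishing theorems for projective morphisms of analytic spaces \cite{DHP24,Fuja}.
In local statements, the base may be shrunk to a relatively compact Stein neighborhood of a given point.
Recall that psh functions on a normal variety extend across analytic sets of codimension two.
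Pseudo-effectivity passes to quasi-\'etale covers, to exterior powers, and to targets of generically surjective morphisms \cite[Propositions 2.4 and 2.5]{CDM}.

\begin{thm}[{\cite[Theorem 6.4]{MZb}}]\label{thm-MZ}
A compact klt K\"ahler variety with pseudo-effective tangent sheaf has a finite quasi-\'etale cover admitting a fibration onto a complex torus whose very general fiber is rationally connected.
\end{thm}

Let $\Delta$ be a $\Q$-boundary on a normal projective variety $G$ of dimension $d\geq1$, and let $F$ be a prime divisor with coefficient $c\in[0,1]$ in $\Delta$.
At a general point of $F$, choose coordinates with $F=\{y_1=0\}$.
Consider the multivalued frame $y_1^{c}\partial_1,\partial_2,\dots,\partial_d$ and its dual.
The order along $F$ of a non-zero rational tensor $s$ is the least order of its coefficients in these frames.
These orders define a $\Q$-divisor $\ddiv_\Delta(s)$.

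\begin{thm}[{cf.~\cite[Theorem 1.3]{CP19}}]\label{thm-CP}
Let $(G,\Delta)$ be lc and let $H$ be ample.
Then $\ddiv_\Delta(s)\cdot H^{d-1}\leq0$ in each of the following cases:
\begin{enumerate}
\item[$(1)$] $K_G+\Delta$ is pseudo-effective and $s$ is a rational section of $T_G^{\otimes j}$;
\item[$(2)$] $K_G+\Delta\equiv0$ and $s$ is a rational section of $\Omega_G^{\otimes j}$.
\end{enumerate}
\end{thm}

\begin{proof}
The cited theorem concerns log smooth lc pairs with pseudo-effective log canonical divisor.
It states that quotients of tensor powers of the orbifold cotangent bundle have non-negative degree on movable classes.
For (1), take a log resolution, with boundary the strict transform of $\Delta$ plus the reduced exceptional divisor.
Apply the theorem to the pull-back of $H^{d-1}$ and the rank one quotient defined by $s$.
For (2), contract each factor of $s$ with a rational section $\theta$ of $\Lambda^dT_G$.
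Since $\ddiv_\Delta(\theta)\sim_\Q-(K_G+\Delta)\equiv0$, this reduces (2) to (1).
\end{proof}

\begin{lem}\label{lem-ample}
Let $(P,D)$ be a projective plt pair such that $D$ is a prime divisor and $-(K_P+D)$ is ample.
Then $\mu_{\min}(T_P(-\log D))>0$ with respect to any ample divisor.
\end{lem}

\begin{proof}
Put $\cV=T_P(-\log D)$, and let $\cF\neq0$ be the part of its Harder--Narasimhan filtration with positive slopes.
Suppose that $\cF\neq\cV$.
Then $\mu_{\max}(\cV/\cF)\leq0$, so the map $\Lambda^2\cF\to\cV/\cF$ given by the Lie bracket vanishes.
The saturation of $\cF$ in $T_P$ is thus a foliation with positive minimal slope.
Its leaves are algebraic by \cite[Theorem 1.1]{CP19}, applied on a resolution.
Hence there is an $\cF$-invariant prime divisor $R\neq D$.

Since the pair is plt, there is an effective $B\sim_\Q-(K_P+D)$ such that $(P,D+B)$ is lc and $R$ has a coefficient $b>0$ in $B$.
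Let $s$ be a rational section of $\det\cF$, viewed as a tensor on $P$.
As $R$ is invariant, we have
$\ddiv_{D+B}(s)\geq\ddiv_{\det\cF}(s)-B+bR$.
Theorem \ref{thm-CP} gives
$\deg(\cV/\cF)=\deg B-\deg\cF\geq b\deg R>0$, a contradiction.
\end{proof}

The next lemma is an analytic form of a result of Alexeev and Hacon \cite{AH12}.

\begin{lem}\label{lem-R1}
Let $X$ be lc, and let $\pi\colon Y\to X$ be a projective bimeromorphic morphism such that $Y$ has rational singularities.
If a holomorphic function $t$ vanishes identically on no lc center of $X$, and $t\neq0$, then multiplication by $t$ is injective on $R^1\pi_*\cO_Y$.
\end{lem}

\begin{proof}
The statement is local and independent of $Y$, so we may take for $\pi$ a dlt blow-up \cite[Theorem 1.21]{Fuja}.
Let $\mu\colon\widetilde X\to X$ be a log resolution dominating $Y$.
Write $K_{\widetilde X}+\Delta=\mu^*K_X$ and $F=\lceil-\Delta^{<1}\rceil$.
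Then $F$ is effective and exceptional over $Y$, so $R^1\pi_*\cO_Y$ embeds in $R^1\mu_*\cO(F)$.
We have $F\sim_{\Q,\mu}K_{\widetilde X}+\Delta^{=1}+\{\Delta\}$.
By \cite[Theorem 1.1(i)]{Fujb}, each associated subvariety of $R^1\mu_*\cO(F)$ is the image of a stratum of $(\widetilde X,\Delta^{=1})$.
\end{proof}

We also need the disc formula of Poletsky and Rosay \cite{Pol93,Ros03}, in the form proved by Magn\'usson.
Let $\D$ be the unit disc, and let $\int_{|\zeta|=r}$ denote the mean value on a circle.
A \emph{closed disc} is a map holomorphic near $\overline\D$.

\begin{thm}[{\cite{Mag12}}]\label{thm-disc}
Let $M$ be a connected complex manifold.
Let $F=F_1-F_2$, where $F_1$ is continuous and $F_2\not\equiv-\infty$ is psh, and suppose that $F$ has a psh minorant that is not identically $-\infty$.
Then
\[
y\longmapsto\inf\Big\{\int_{|\zeta|=1}F\circ\gamma\ :\ \gamma\text{ is a closed disc in }M,\ \gamma(0)=y\Big\}
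\]
is the largest psh minorant of $F$.
\end{thm}

\section{Proof of main results}

\subsection{Poles of tensors}

Let $U$ be a normal Stein variety of dimension $n$, and let $S$ be a prime divisor on a normal modification of $U$.
At a general point of $S$, choose coordinates with $S=\{y_1=0\}$.
The \emph{logarithmic frames} are those built from $y_1\partial_1,\partial_2,\dots,\partial_n$ and its dual.
A holomorphic tensor $s$ on $U_\reg$ is meromorphic along $S$.
We denote by $v_S(s)$ the least order of its coefficients in these frames.
Note that $v_S(dt)\geq v_S(t)$ for a function $t$, and that a generator of $\cO(NK_U)$ has order $Na_U(S)$.
For $\cV=\Sym^kT_U$ or $\cV=\Lambda^pT_U$, put
\[
\tau_S(\cV)=\sup\Big\{-\frac{v_S(s)}m\ :\ m\geq1,\ 0\neq s\in H^0(U_\reg,\Sym^m\cV)\Big\}.
\]

\begin{lem}\label{lem-log}
Let $\sigma\colon U'\to U$ be projective and bimeromorphic, and let $E$ be the sum of the exceptional prime divisors.
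Suppose that these are $\Q$-Cartier and that $(U',E)$ is dlt.
Then $v_S(s)\geq0$ for all components $S$ of $E$ in each of the following cases:
\begin{enumerate}
\item[$(1)$] $s\in H^0(U_\reg,T_U^{\otimes m})$, and $K_{U'}+E$ is pseudo-effective on the very general fibers of $S\to\sigma(S)$ for every component $S$;
\item[$(2)$] $s\in H^0(U_\reg,\Omega_U^{\otimes m})$, and there is a $\Q$-divisor $B\geq0$ such that $(U',E+B)$ is lc and $K_{U'}+E+B\equiv_\sigma0$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $D=\sum_S\max\{0,-v_S(s)\}\,S$ is non-zero.
Replacing $s$ with a tensor power, we may assume that $D$ is Cartier.
Let $H$ be $\sigma$-ample.
Cut $U$ transversally to a component of $\sigma(D)$ of maximal dimension, at a very general point, and then cut $U'$ down to a surface by general members of $|kH|$.
On this surface, $D$ is a non-zero contracted curve, so $D^2<0$.
Hence there are a component $S$ of $D$ and a connected component $G$ of a very general fiber of $S\to\sigma(S)$ such that
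\begin{equation}\label{eq-neg}
D|_G\cdot H^{\dim G-1}<0.
\end{equation}

Write $(K_{U'}+E)|_S=K_S+\Delta_S$ and $\Delta_G=\Delta_S|_G$.
Then $(G,\Delta_G)$ is a projective lc pair.
Outside a subset of codimension two in $S$, the pair $(U',E)$ has one of two local forms along $S$ (see \cite[Section 9]{GKKP11}).
Either it has simple normal crossings, or it is the quotient of $(\C^n,\{y_1=0\})$ by a cyclic group of order $r$ acting on $(y_1,y_2)$, freely in codimension one.
In the second case, $\Delta_S$ has coefficient $1-1/r$ along $\{y_2=0\}$.
On these charts there are exact sequences of vector bundles
\begin{gather*}
0\to\cO_S\to T_{U'}(-\log E)|_S\to T_{(S,\Delta_S)}\to0,\\
0\to T_{(G,\Delta_G)}\to T_{(S,\Delta_S)}|_G\to\cO_G^{\oplus\dim\sigma(S)}\to0,
\end{gather*}
where $T_{(S,\Delta_S)}$ and $T_{(G,\Delta_G)}$ are the orbifold tangent bundles.

In case (1), $s$ is a section of $T_{U'}(-\log E)^{\otimes m}(D)$ on the charts, and it does not vanish identically on $G$.
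It gives a non-zero section of a graded piece of the induced filtration, and hence of $T_{(G,\Delta_G)}^{\otimes j}\otimes\cO(D)|_G$ for some $j\leq m$.
This section is defined outside codimension two, so it is rational.
We obtain a rational tensor $s'$ on $G$ with $\ddiv_{\Delta_G}(s')+D_G\geq0$, where $D_G$ represents $\cO(D)|_G$.
Theorem \ref{thm-CP}(1) now contradicts \eqref{eq-neg}.

In case (2), the dual sequences give a rational section $s'$ of $\Omega_G^{\otimes j}$ with the same property.
Enlarging the boundary can only increase the orders of $s'$.
So Theorem \ref{thm-CP}(2), applied to $(G,\Delta_G+B|_G)$, contradicts \eqref{eq-neg}.
\end{proof}

A \emph{plt blow-up} is a projective bimeromorphic morphism $\sigma\colon U'\to U$ whose exceptional locus is a prime divisor $S$, such that $-S$ is $\sigma$-ample and $(U',S)$ is plt.

\begin{prop}\label{prop-tau}
Suppose that a multiple of $K_U$ is trivial.
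\begin{enumerate}
\item[$(1)$] If $S$ is an lc place of an lc pair $(U,\Delta)$, then $\tau_S(\Lambda^pT_U)\leq a_U(S)$.
\item[$(2)$] If $U$ is klt and $S$ is the exceptional divisor of a plt blow-up whose center has codimension $e>p$, then $\tau_S(\Lambda^pT_U)<a_U(S)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) This is clear if $S$ is a divisor on $U$.
Otherwise, take a dlt blow-up of $(U,\Delta)$ that extracts $S$.
Let $s$ be a section of $\Sym^m\Lambda^pT_U$, and let $\theta$ generate $\cO(NK_U)$.
Contracting $s^{\otimes N}$ with $\theta^{m}$ gives a section of $(\Omega_U^{n-p})^{\otimes mN}$ of order $Nv_S(s)+mNa_U(S)$.
This number is non-negative by Lemma \ref{lem-log}(2).

(2) Put $a=a_U(S)>0$.
Choose a sequence of tensors computing the supremum $\tau_S$, and then a very general fiber $G$ of $S\to\sigma(S)$.
Let $N$ be the ample $\Q$-divisor on $G$ representing the orbifold conormal bundle $-S|_G$.
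The pair $(G,\Delta_G)$ is klt of dimension $e-1$, and $-(K_G+\Delta_G)\sim_\Q aN$.
Let $P$ be the projective cone obtained by adding the divisor at infinity $D$ to
\[
\Spec\bigoplus_{j\geq0}H^0(G,\cO_G(\lfloor jN\rfloor)).
\]
Then $(P,D)$ is plt, $D$ is ample, and $-(K_P+D)\sim_\Q aD$ (see \cite{Kol04}).
Let $\mathcal N^\times$ be the orbifold normal bundle of $S$ with its zero section removed, taken over the charts of the preceding proof.
It is a manifold.
Its part $M$ over $G$ is the complement of a set of codimension at least two in $P\setminus D$.

Let $s\in H^0(U_\reg,\Sym^m\Lambda^pT_U)$ belong to the chosen sequence, and suppose that $k=-v_S(s)>0$.
In logarithmic frames, its coefficients have the form $y_1^{-k}c(y_1,\dots,y_n)$.
The coefficients $y_1^{-k}c(0,y_2,\dots,y_n)$ define a homogeneous tensor on $\mathcal N^\times$, which is not identically zero along $M$.
The normal bundle of $M$ in $\mathcal N^\times$ is equivariantly trivial.
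Passing to a graded piece as before, we get a non-zero section of $\bigotimes_{i=1}^m\Lambda^{p_i}T_M$ of the same weight, with all $p_i\leq p$.
Since $y_1^{-1}$ is a local equation of $D$, this is a non-zero morphism
\[
\cO_P(kD)\longrightarrow\Big(\bigotimes_{i=1}^m\Lambda^{p_i}\cV\Big)^{\vee\vee},\qquad\cV=T_P(-\log D).
\]
Take slopes with respect to $D$, and put $\delta=\mu_{\min}(\cV)$.
Lemma \ref{lem-ample} gives $\delta>0$.
Since $p_i<e=\operatorname{rank}\cV$, we have $\mu_{\max}(\Lambda^{p_i}\cV)\leq\deg\cV-\delta=aD^e-\delta$.
Hence $k/m\leq a-\delta/D^e$, and this bound does not depend on $s$.
\end{proof}

\subsection{From tensors to metrics}

Let $\cV$ be $\Sym^kT_U$ or $\Lambda^pT_U$, and let $W$ be the total space of $\cV^\vee|_{U_\reg}$.
At a general point of $S$, take a closed unit polydisc whose part $\{y_1\neq0\}$ maps isomorphically into $U_\reg$.
We write $(y,\theta)$ for the points of $W$ over this part, and $|\theta|$ for the norm in the logarithmic frame.

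\begin{prop}\label{prop-hull}
Suppose that $\tau_S(\cV)\leq\tau$ for a real number $\tau$.
Then every psh function $\Phi$ on $W$ is bounded above on $\{(y,\theta):y_1\neq0,\ |\theta|\leq|y_1|^\tau\}$.
\end{prop}

\begin{proof}
Let $w$ be a point of this set with $\Phi(w)>-\infty$, and consider the compact set $K=\{|y_1|=1,\ |\theta|\leq2\}\subset W$.
Expand a function $F\in\cO(W)$ as $\sum F_m$, where $F_m\in H^0(U_\reg,\Sym^m\cV)$.
If $\theta$ is constant in the logarithmic frame and $|\theta|\leq1$, then $\log|F_m(y,\theta)|+\tau m\log|y_1|$ is psh on the whole polydisc.
The maximum principle and the Cauchy inequalities give $|F_m(w)|\leq2^{-m}\sup_K|F|$.
Therefore
\begin{equation}\label{eq-hull}
|F(w)|\leq2\sup_K|F|.
\end{equation}

Choose functions on $U$ and sections of $\cV$ that give a map $\kappa\colon W\to\C^{\dim W}$ which is locally biholomorphic at $w$.
Translate it so that $\kappa(w)=0$.
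Its ramification divisor is the pull-back of a divisor on $U$.
Choose $b\in\cO(U)$ vanishing on that divisor, with multiplicities, and on $U_\sing$, such that $b(w)=1$.
Then $W^\circ=W\setminus\{b=0\}$ is a Stein manifold on which $\kappa$ is locally biholomorphic.
The Ohsawa--Takegoshi--Manivel theorem \cite{Man93} gives, for each $j\geq1$, a function $F^{(j)}\in\cO(W^\circ)$ with
\[
F^{(j)}(w)=1,\qquad\int_{W^\circ}|F^{(j)}|^2e^{-2j\Phi-|\kappa|^2}\,\kappa^*dV\leq Ce^{-2j\Phi(w)},
\]
where $C$ is independent of $j$.
The function $bF^{(j)}$ is locally $L^2$ on $W$, so it extends holomorphically to $W$.
Fix a compact neighborhood $K'$ of $K$ in $W$.
By \eqref{eq-hull} and the mean value inequality,
$1\leq C'\exp\big(j(\sup_{K'}\Phi-\Phi(w))\big)$ with $C'$ independent of $j$.
Letting $j\to\infty$ gives $\Phi(w)\leq\sup_{K'}\Phi$.
\end{proof}

\begin{setup}\label{set-phi}
Let $X$ be a normal compact K\"ahler variety with pseudo-effective tangent sheaf, and let $\eta\neq0$ be a holomorphic $p$-form on $X_\reg$.
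Choose metrics $h_m$ on $\Sym^m\Lambda^pT_X$ with curvature at least $-\omega$.
Let $U\subset X$ be a small Stein open set, and let $\rho$ be a potential of $\omega$ near $\overline U$.
Put
\[
\Phi_m(\theta)=\frac1m\big(\log|\theta^m|_{h_m^\vee}+\rho\big),\qquad\varphi_m=\Phi_m(\eta).
\]
Then $\Phi_m$ is psh on the total space of $\Omega^p_{U_\reg}$, and $\Phi_m(c\theta)=\log|c|+\Phi_m(\theta)$.
The functions $\log|\eta^m|_{h_m^\vee}$ are $\omega$-psh on $X$, so they lie in a compact family after normalization.
Hence, for each divisor $S$ over $U$, the generic Lelong numbers satisfy
\begin{equation}\label{eq-lelong}
\nu_S(\varphi_m)\leq C_S/m
\end{equation}
with $C_S$ independent of $m$.
\end{setup}

\begin{cor}\label{cor-val}
In Setup \ref{set-phi}, we have $v_S(\eta)\leq\tau_S(\Lambda^pT_U)$ for every divisor $S$ over $U$.
In particular, $\eta$ has no zero on $X_\reg$.
\end{cor}

\begin{proof}
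If $\tau\geq\tau_S(\Lambda^pT_U)$, then Proposition \ref{prop-hull} gives $\varphi_m\leq(v_S(\eta)-\tau)\log|y_1|+O(1)$.
By \eqref{eq-lelong}, $v_S(\eta)-\tau\leq C_S/m$ for all $m$.
The blow-up of a smooth point at which $\eta$ vanishes would have $v_S(\eta)\geq p+1$ and $\tau_S\leq p$.
\end{proof}

\begin{prop}\label{prop-lift}
Let $X$ be a normal compact K\"ahler variety with pseudo-effective tangent sheaf.
There is a projective bimeromorphic morphism $\pi\colon Y\to X$ from a klt K\"ahler variety such that $T_Y(-\log E)$ is pseudo-effective, where $E$ is the sum of the exceptional prime divisors.
In particular, $T_Y$ is pseudo-effective.
\end{prop}

\begin{proof}
Let $\widetilde X\to X$ be a projective log resolution with reduced exceptional divisor $\widetilde E$.
For rational $0<\varepsilon<1$, the klt pair $(\widetilde X,(1-\varepsilon)\widetilde E)$ has a $\Q$-factorial minimal model $Y_\varepsilon$ over $X$ \cite[Theorem 1.4]{DHP24}.
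Choose a sequence $\varepsilon_i\to0$ for which the same divisors are contracted, and put $Y=Y_{\varepsilon_1}$.
This variety is klt and K\"ahler.

Let $S$ be a component of $E$ and let $x\in\pi(S)$.
Over a Stein neighborhood $U$ of $x$, run a $(K_{\widetilde X}+\widetilde E)$-MMP with scaling of an ample divisor \cite[Section 13]{Fuja}.
Either it terminates, or the scaling numbers tend to zero and eventually only flips occur.
After finitely many steps, we thus reach a dlt pair $(U',E')$ such that $K_{U'}+E'$ is a limit of relatively movable divisors.
This pair satisfies the hypothesis of Lemma \ref{lem-log}(1).

No branch of $S$ is contracted in these steps.
Indeed, the base point free theorem on $Y_{\varepsilon_i}$ gives, over $U$, an effective $D_i\sim_\Q K_{\widetilde X}+(1-\varepsilon_i)\widetilde E$ containing no branch of $S$.
Then $D_i+\varepsilon_i\widetilde E\sim_\Q K_{\widetilde X}+\widetilde E$ has multiplicity $\varepsilon_i$ along $S$.
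Along a contracted divisor, such multiplicities would have a positive lower bound.

It follows that $\tau_S(\Sym^kT_U)\leq0$ for all $k$.
Let $h_k$ be a metric on $\Sym^kT_X$ with curvature at least $-\omega$.
Apply Proposition \ref{prop-hull} to $\log|\cdot|_{h_k^\vee}+\rho$, where $\rho$ is a potential of $\omega$.
It shows that local sections of the dual of $\Sym^kT_Y(-\log E)$ have bounded norm near the general points of $E$.
Their logarithmic norms therefore extend as $\pi^*\omega$-psh functions, first across these points and then across the remaining set of codimension two.
A K\"ahler form on $Y$ dominates $\pi^*\omega$, and the assertion follows.
\end{proof}

\subsection{Fibers of maps onto tori}

\begin{prop}\label{prop-klt}
Let $X$ be a compact lc K\"ahler variety with pseudo-effective tangent sheaf.
Let $f\colon X\to A$ be a fibration onto a torus of dimension $q\geq1$, and let $F$ be a fiber, with ideal sheaf $\fb$.
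\begin{enumerate}
\item[$(1)$] The pair $(X,\fb^q)$ is lc.
\item[$(2)$] If $X$ is klt, then $f$ is flat and $F$ is a klt variety.
\end{enumerate}
\end{prop}

\begin{proof}
Near $F$, the ideal $\fb$ is generated by linear coordinates $t_1,\dots,t_q$ of $A$.
Apply Corollary \ref{cor-val} to the global form $\eta=dt_1\wedge\dots\wedge dt_q$.
For every divisor $S$ over a small open set $U\subset X$, we get
\begin{equation}\label{eq-key}
q\,v_S(\fb)\leq v_S(\eta)\leq\tau_S(\Lambda^qT_U).
\end{equation}

(1) Let $c\geq0$ be the lc threshold of $\fb$, and let $S$ be a divisor with $v_S(\fb)>0$ and $a_X(S)=c\,v_S(\fb)$.
Locally, $S$ is an lc place of the lc pair $(X,\frac cN\sum_{i=1}^NH_i)$, where $N$ is large and the $H_i$ are general members of $\fb$.
Proposition \ref{prop-tau}(1) and \eqref{eq-key} give $c\geq q$.

(2) We use Skoda's theorem on klt varieties \cite[Section 9.6]{Laz04}: if $r$ sections of $\fb$ generate its pull-back to a log resolution, then the multiplier ideal $\mathcal J(X,\fb^r)$ is contained in $\fb$.
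Consider a component of $F$ of codimension $r\leq q$.
Over a general point of it, the blow-up of $\fb$ has fibers of dimension at most $r-1$.
So $r$ general linear combinations of the $t_i$ have the required property there, and $(X,\fb^r)$ is not klt.
Since $X$ is klt and $(X,\fb^q)$ is lc, we must have $r=q$.
Thus $f$ is equidimensional, and it is flat because $X$ is Cohen--Macaulay.
By (1), the ideal $\mathcal J(X,\fb^q)\subset\fb$ is radical, and its zero set lies in $F$.
It therefore equals $\fb$, and $F$ is reduced.

Suppose that $(X,\fb^q)$ has an lc center $Z$ of codimension greater than $q$.
Near a general point of $Z$, this center is minimal.
Tie breaking and the relative MMP give a plt blow-up with center $Z$ whose exceptional divisor $S$ is an lc place of $(X,\fb^q)$; see the proof of \cite[Lemma 1]{Xu14}.
Then $a_X(S)=q\,v_S(\fb)$, which contradicts \eqref{eq-key} and Proposition \ref{prop-tau}(2).

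Hence every lc center is a component of $F$.
At the general points of $F$, both $X$ and $f$ are smooth.
The blow-up $X^+$ of $\fb$ is Cohen--Macaulay, and it is smooth at the general points of the Cartier divisor $D=F\times\PP^{q-1}$.
So it is normal.
The pair $(X^+,D)$ is crepant to $(X,\fb^q)$, and it is plt by the description of the lc centers.
By adjunction \cite[Theorem 5.50 and Proposition 5.51]{KM98}, $D$ is normal and klt.
The same then holds for $F$, which is irreducible because it is connected.
\end{proof}

\begin{prop}\label{prop-desc}
Let $\pi\colon Y\to X$ be a projective bimeromorphic morphism of normal compact K\"ahler varieties with pseudo-effective tangent sheaves, where $Y$ is klt.
Let $\alpha\colon X\to A$ be a fibration onto a torus.
Then $\alpha$ is equidimensional, and its fibers are irreducible and regular in codimension one.
If $X$ is lc, then $\alpha$ is flat and its fibers are normal and lc.
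\end{prop}

\begin{proof}
Put $n=\dim X$ and $q=\dim A$. We may assume $q\geq1$.
By Proposition \ref{prop-klt}, $\alpha\circ\pi$ is flat with klt fibers $Y_a$.
So $X_a=\pi(Y_a)$ is irreducible.
Its dimension is at most $n-q$, and hence equal to $n-q$.
Let $N\subset X$ be the set over which $\pi$ is not an isomorphism.
The fibers of $\pi$ over $N$ have positive dimension.
Thus $\pi^{-1}(N\cap X_a)$ is a proper subset of $Y_a$, and $N\cap X_a$ has codimension at least two in $X_a$.
Outside this set, $X_a$ is isomorphic to an open subset of the normal variety $Y_a$.

Now let $X$ be lc.
Choose general linear coordinates $t_1,\dots,t_q$ centered at $a$, and put $H_i=\{t_i=0\}\subset X$.
By Proposition \ref{prop-klt}(1), the pair $(X,\sum H_i)$ is lc near $X_a$.
Let $X_j$ and $Y_j$ be the subspaces defined by $t_1,\dots,t_j$ near the fibers over $a$.
Each $Y_j$ is klt by inversion of adjunction.

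We show by induction that $X_j$ is normal and that $(X_j,\sum_{i>j}H_i|_{X_j})$ is lc.
If this holds for $j$, then $t_{j+1}$ vanishes identically on no lc center of $X_j$.
By Lemma \ref{lem-R1}, it acts injectively on $R^1\pi_*\cO_{Y_j}$.
Pushing forward the sequence defining $Y_{j+1}\subset Y_j$ gives $\cO_{X_{j+1}}=\pi_*\cO_{Y_{j+1}}$.
Thus $X_{j+1}$ is normal, and adjunction completes the induction.
In particular, $t_1,\dots,t_q$ is a regular sequence and $X_a$ is lc.
\end{proof}

\subsection{Removing the indeterminacy}

\begin{thm}\label{thm-hol}
Let $X$ be a normal compact K\"ahler variety with pseudo-effective tangent sheaf.
Every dominant almost holomorphic map $g\colon X\dashrightarrow A$ to a complex torus is holomorphic.
\end{thm}

Let $I$ be the indeterminacy locus of $g$, which lies in $X_\sing$.
Let $Z\subset A$ be its total transform.
That $g$ is almost holomorphic means that $Z\neq A$.
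We assume that there is a point $x\in I$ and derive a contradiction.

\begin{setup}\label{set-disc}
Let $z=(z_1,\dots,z_q)$ be linear coordinates of $A$, and put $\omega_A=dd^c|z|^2$.
We also regard $z$ as a multivalued map on $X_\reg$.

(a) Choose a finite surjective map $p\colon U\to\B$ from a small connected neighborhood of $x$ onto the unit ball of $\C^n$, with $p(x)=0$.
Choose a holomorphic function $\mathfrak d\neq0$ on $\B$ such that $p$ is \'etale over $\{\mathfrak d\neq0\}$.
Choose also a tuple $\mathbf b$ of holomorphic functions on $U$ with common zero set $U_\sing$.
We may assume that all these data extend to neighborhoods of the closures, and that $|\mathfrak d|<1$ and $|\mathbf b|<1$.
Put $\chi=-\log(1-|p|^2)$.

(b) Apply Setup \ref{set-phi} to $\eta=dz_1\wedge\dots\wedge dz_q$, and put $F=(p,z)$.
Holomorphic forms on the smooth locus have locally bounded $h_m^\vee$-norms on $X$.
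After subtracting a constant from $\Phi_m$, we may therefore assume that
\begin{equation}\label{eq-norm}
\Phi_m(F^*c)\leq\log|c|\quad\text{for all constant $q$-forms $c$ on }\C^{n+q}.
\end{equation}
In particular, $\varphi_m\leq0$.

(c) Let $u\leq0$ be a quasi-psh function on $A$ that is smooth outside $Z$ and has logarithmic poles along the ideal of $Z$ \cite[Lemma 2.1]{DP04}.
Fix $c_0>0$ with $e^{-c_0u}\in L^{2q+1}(A)$.
Let $w$ be a function on $A$ whose Laplacian is $e^{-c_0u}$ minus its mean value.
Then $w$ is continuous on $A$ and smooth outside $Z$.
\end{setup}

For a holomorphic disc $\gamma\colon\D\to U_\reg$, define the energy
\[
\cE_r(\gamma)=\int_{|\zeta|=r}|z(\gamma(\zeta))-z(\gamma(0))|^2.
\]
There is a constant $C_0$, independent of $\gamma$ and $r$, such that
\begin{equation}\label{eq-upper}
\cE_r(\gamma)\leq C_0\big(1-u(g(\gamma(0)))\big).
\end{equation}
Indeed, by Hironaka's flattening theorem \cite{Hir75}, $g$ becomes holomorphic after a sequence of blow-ups with centers over $I$.
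On the resulting variety there is an effective Cartier divisor $D$, supported over $I$, such that $-D$ is relatively ample.
A suitable combination of $\log|s_D|$ and a potential of $\omega$ is a function $\psi_0\leq0$ on $U$ with $dd^c\psi_0\geq g^*\omega_A$.
Since $D$ maps into $Z$, we have $-\psi_0\leq C_0(1-u\circ g)$.
The function $(\psi_0-|z|^2)\circ\gamma$ is subharmonic, so $\cE_r(\gamma)\leq-\psi_0(\gamma(0))$.
This proves \eqref{eq-upper}.

Suppose that $\mathfrak d\circ p\circ\gamma$ has finitely many zeros in $\D$.
Let $h_\gamma$ be its quotient by the Blaschke product of these zeros, so that $0<|h_\gamma|\leq1$.
Put
\[
L(\gamma)=-\log|h_\gamma(0)|+\sup_{r<1}\int_{|\zeta|=r}\chi\circ\gamma\ \in[0,\infty].
\]
For a closed disc, $L(\gamma)$ is the mean of $\chi-\log|\mathfrak d\circ p|$ on the boundary.
Let $\mathcal D_N$ be the set of discs $\gamma\colon\D\to U_\reg$ such that $\mathfrak d\circ p\circ\gamma$ has at most $N$ zeros, counted with multiplicity, and $L(\gamma)<\infty$.

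The first lemma uses the assumption $x\in I$ to produce discs of large energy.

\begin{lem}\label{lem-large}
There is a constant $C_1$ with the following property.
For every $K\geq1$, there are an integer $m$, a number $R\geq K$, and a closed disc $\gamma$ in $U_\reg$ with center $y=\gamma(0)$ such that
\[
\cE_1(\gamma)>R/C_1,\qquad-u(g(y))+K\big(L(\gamma)-\varphi_m(y)\big)\leq C_1R.
\]
\end{lem}

\begin{proof}
Put $U'=\{|p|<1/2\}$.
Let $\psi_*$ be the largest psh function on $U'$ such that $\psi_*\leq0$ and $dd^c\psi_*\geq g^*\omega_A$ on $U'_\reg$.
It exists because $\psi_0$ is a competitor.
Take a projective resolution of $X$ on which $g$ is holomorphic.
As $x\in I$, the fiber over $x$ contains an irreducible curve $\Sigma$ with $\int_\Sigma g^*\omega_A>0$.

The pull-back of $\psi_*$ has positive Lelong number at each point of $\Sigma$.
Otherwise, Demailly's regularization \cite{Dem92} near $\Sigma$ would give quasi-psh functions $\psi_\varepsilon$, not identically $-\infty$ on $\Sigma$, with $dd^c\psi_\varepsilon\geq g^*\omega_A-\varepsilon\widetilde\omega$ for a fixed K\"ahler form $\widetilde\omega$.
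Integration over $\Sigma$ rules this out for small $\varepsilon$.
Blowing up a point of $\Sigma$, we obtain a divisor $S$ over $x$ with $c=\nu_S(\psi_*)>0$.
Near a general point of $S=\{y_1=0\}$, put $R(y)=-\log|y_1|$.
For $R(y)$ large, we have
\[
\psi_*(y)\leq-cR(y)+O(1),\qquad-u(g(y))\leq CR(y).
\]
None of these data depends on $K$.

Now fix $K$, and let $\psi(y)$ be the infimum of $KL(\gamma)-\cE_1(\gamma)$ over the closed discs in $U_\reg$ with center $y$.
Apply Theorem \ref{thm-disc} on the universal cover of $U_\reg$ to $K\chi-|z|^2-K\log|\mathfrak d\circ p|$.
This function has the psh minorant $\psi_0-|z|^2$.
We conclude that $\psi-|z|^2$ is psh.
Thus $dd^c\psi\geq g^*\omega_A$, and $\psi$ extends to a psh function on $U$.
It is bounded above on $U'$, so $\psi\leq\psi_*+C_K$ there for some constant $C_K$.

By \eqref{eq-lelong}, we can choose $m$ with $K\nu_S(\varphi_m)<1$.
There are then points $y$ in the above chart with $R=R(y)$ arbitrarily large and $K\varphi_m(y)\geq-R$.
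For such a point with $R$ large enough, $\psi(y)<-cR/2$.
So some closed disc with center $y$ satisfies $\cE_1(\gamma)>KL(\gamma)+cR/2$.
By \eqref{eq-upper}, $KL(\gamma)\leq C_0(1+CR)$, and the lemma follows.
\end{proof}

The second lemma uses pseudo-effectivity to move a disc in any direction of $A$.
The division argument in its proof is modeled on Drinfeld's treatment of formal arcs \cite{Dri02}.

\begin{lem}\label{lem-move}
Let $\gamma\in\mathcal D_N$, and suppose that $s=L(\gamma)-\varphi_m(\gamma(0))$ is finite.
For each unit vector $\mathbf v\in\C^q$, there is a holomorphic family $\gamma_\lambda\in\mathcal D_N$, defined for small $\lambda\in\C$, with $\gamma_0=\gamma$ and the following properties.
\begin{enumerate}
\item[$(1)$] The zeros of $\mathfrak d\circ p\circ\gamma_\lambda$ stay in a compact subset of $\D$.
\item[$(2)$] The derivative of $z(\gamma_\lambda(0))$ at $\lambda=0$ is $e^{-s}\mathbf v$.
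\item[$(3)$] For small $\varepsilon$, we have $\int_{|\lambda|=\varepsilon}L(\gamma_\lambda)\leq L(\gamma)+C_2\varepsilon^2$, where $C_2$ is an absolute constant.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1.} We construct a holomorphic section $\xi$ of $\gamma^*T_U$ such that
\begin{equation}\label{eq-xi}
|dF(\xi)|\leq1\ \text{ on }\D,\qquad dz(\xi(0))=e^{\varphi_m(\gamma(0))}\mathbf v.
\end{equation}
The map $dF\colon\gamma^*T_U\to\cO^{n+q}$ is injective outside a finite set.
Let $r$ be close to $1$.
By the factorization theorem for positive matrix functions \cite{WM57}, there is a holomorphic frame $e_1,\dots,e_n$ of $\gamma^*T_U$ over $|\zeta|\leq r$ such that the vectors $dF(e_i)$ are orthonormal on $|\zeta|=r$.
Let $J\colon\C^n\to\C^q$ be the matrix with columns $dz(e_i(0))$.
By the maximum principle, its singular values $s_1,\dots,s_q$ are at most $1$.

Let $\Theta$ be the section of $\gamma^*\Omega_U^q$ that has constant coefficients in the dual frame and equals $\eta$ at $\zeta=0$.
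At each point of $|\zeta|=r$, we can write $\Theta=F^*c$ with $|c|=s_1\cdots s_q$.
The function $\Phi_m(\Theta)$ is subharmonic, so \eqref{eq-norm} gives
\[
e^{\varphi_m(\gamma(0))}\leq s_1\cdots s_q\leq\min_is_i.
\]
Hence a constant combination of the $e_i$, with coefficient vector of norm at most $1$, satisfies \eqref{eq-xi} on $|\zeta|\leq r$.
Letting $r\to1$ and applying Montel's theorem, we obtain $\xi$.

\emph{Step 2.} We construct the family.
Let $H$ be the least harmonic majorant of $\chi\circ\gamma$, and let $\widetilde H$ be a harmonic conjugate.
Put $\phi=h_\gamma e^{-H-i\widetilde H}$, with the additive constant in $\widetilde H$ chosen so that $\phi(0)>0$.
Then $\phi$ has no zeros, and
\[
\phi(0)=e^{-L(\gamma)},\qquad|\phi|\leq|h_\gamma|\,(1-|p\circ\gamma|^2).
\]
Choose $r_1<r_0<1$ such that all zeros of $\mathfrak d\circ p\circ\gamma$ lie in $|\zeta|<r_1$.
Near $|\zeta|\leq r_0$, there is a holomorphic family $\Gamma_\lambda$ of maps to the manifold $U_\reg$ with $\Gamma_0=\gamma$ and with derivative $\phi\xi$ at $\lambda=0$.
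This follows from the tubular neighborhood theorem \cite{Roy74}, applied to the graph of $\gamma$.
Let $P_\lambda(\zeta)$ be the monic polynomial whose roots are the zeros of $\mathfrak d\circ p\circ\Gamma_\lambda$ in $|\zeta|\leq r_0$.
Weierstrass division on this disc gives
\[
\frac{p\circ\Gamma_\lambda-p\circ\gamma}{\phi}-\lambda\,dp(\xi)=Q_\lambda+P_\lambda R_\lambda,
\]
where $Q_\lambda$ is a vector of polynomials in $\zeta$ of degree less than $\deg P_\lambda$.
Both $Q_\lambda$ and $R_\lambda$ are holomorphic in $\lambda$ and are $O(\lambda^2)$.
On all of $\D$, define
\[
\beta_\lambda=p\circ\gamma+\phi\,\big(\lambda\,dp(\xi)+Q_\lambda\big).
\]
For small $\lambda$, we have
\begin{equation}\label{eq-beta}
|\beta_\lambda-p\circ\gamma|\leq2|\lambda|\,|h_\gamma|\,(1-|p\circ\gamma|^2),
\end{equation}
so $\beta_\lambda$ maps $\D$ into $\B$.

We lift $\beta_\lambda$ to $U$.
On $|\zeta|>r_1$, the function $|\mathfrak d\circ p\circ\gamma|$ is bounded below by a positive multiple of $|h_\gamma|$.
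By \eqref{eq-beta}, $\mathfrak d\circ\beta_\lambda$ has no zero there, and the lift $\gamma$ of $\beta_0$ extends uniquely to the family on this annulus.
On $|\zeta|<r_0$, consider the homotopy
\[
\beta_{\lambda,t}=p\circ\Gamma_\lambda-t\phi P_\lambda R_\lambda\qquad(0\leq t\leq1)
\]
from $p\circ\Gamma_\lambda$ to $\beta_\lambda$.
Since $R_\lambda$ is small, $\mathfrak d\circ\beta_{\lambda,t}$ is $P_\lambda$ times a unit.
On $\{(\zeta,\lambda):P_\lambda(\zeta)\neq0\}$, homotopy lifting therefore carries $\Gamma_\lambda$ to a lift of $\beta_\lambda$.
This lift extends across $\{P_\lambda(\zeta)=0\}$ by Riemann's theorem.
The two lifts agree at $\lambda=0$, so they glue to a holomorphic family $\gamma_\lambda\colon\D\to U$.

The zeros of $\mathfrak d\circ\beta_\lambda$ are the roots of $P_\lambda$, which proves (1).
The disc $\gamma_\lambda$ can meet $U_\sing$ only at these roots, so it lies in $U_\reg$ for small $\lambda$.
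Its derivative at $\lambda=0$ is $\phi\xi$, which proves (2).

\emph{Step 3.} We prove (3).
The function $\log|h_{\gamma_\lambda}(0)|=\log|(\mathfrak d\circ\beta_\lambda/P_\lambda)(0)|$ is harmonic in $\lambda$.
There is an absolute constant $C$ such that, for each $a\in\B$, the function
\[
v\longmapsto-\log(1-|a+v|^2)-\frac{C|v|^2}{(1-|a|^2)^2}
\]
is plurisuperharmonic on $|v|<(1-|a|^2)/4$.
By \eqref{eq-beta}, for every $\zeta\in\D$,
\[
\int_{|\lambda|=\varepsilon}\chi(\gamma_\lambda(\zeta))\leq\chi(\gamma(\zeta))+4C\varepsilon^2.
\]
Average over $|\zeta|=r$ and let $r\to1$, using monotone convergence.
This gives (3).
Finally, $\chi\circ\gamma_\lambda-\chi\circ\gamma$ is bounded by \eqref{eq-beta}, so $\gamma_\lambda\in\mathcal D_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hol}]
Below, $C$ denotes constants that depend only on Setup \ref{set-disc} and on $C_0,C_1,C_2$.
In particular, they do not depend on $m$.
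Let $K\geq1$.
Take $m$, $R\geq K$ and a closed disc $\gamma^*$ as in Lemma \ref{lem-large}.
Choose $N$ with $\gamma^*\in\mathcal D_N$, and $r<1$ with $\cE_r(\gamma^*)>R/C_1$.
For $\gamma\in\mathcal D_N$, let $y=\gamma(0)$, and let $\zeta_j$ be the zeros of $\mathfrak d\circ p\circ\gamma$, repeated with multiplicity.
For $\delta>0$, put
\begin{align*}
\cG(\gamma)={}&\log\big(1+\cE_r(\gamma)\big)+\frac1R\,u(g(y))+w(g(y))\\
&-\frac KR\big(L(\gamma)-\varphi_m(y)\big)+\delta\sum_j\log|\mathbf b(\gamma(\zeta_j))|.
\end{align*}
By Lemma \ref{lem-large}, we can fix $\delta$ so small that
\begin{equation}\label{eq-lower}
\cG(\gamma^*)\geq\log R-C.
\end{equation}

We claim that $\cG$ attains its maximum on $\mathcal D_N$.
By \eqref{eq-upper}, the first line of $\cG$ is bounded above, and it tends to $-\infty$ when $u(g(y))$ does.
The terms of the second line are non-positive.
So along a maximizing sequence $\gamma_i$, the quantities $u(g(\gamma_i(0)))$, $L(\gamma_i)$ and $\sum_j\log|\mathbf b(\gamma_i(\zeta_j))|$ are bounded.
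The bound on $L$ makes the subharmonic functions $\chi\circ\gamma_i$ locally uniformly bounded.
After passing to a subsequence, $\gamma_i$ converges locally uniformly to a disc $\gamma$ in $U$.

Since $|h_{\gamma_i}(0)|$ is bounded below, we may assume that $h_{\gamma_i}$ converges to a function without zeros.
We may also assume that the Blaschke factors converge to a Blaschke product of degree at most $N$.
Thus $\mathfrak d\circ p\circ\gamma$ has at most $N$ zeros, and each is a limit of zeros of $\mathfrak d\circ p\circ\gamma_i$.
The bound on the last term of $\cG$ shows that $\gamma$ avoids $U_\sing$ at these zeros, and hence everywhere.
We also have $L(\gamma)\leq\liminf L(\gamma_i)$, so $\gamma\in\mathcal D_N$.
Each term of $\cG$ is upper semicontinuous along the sequence; for the last term, note that zeros escaping to the boundary only remove negative summands.
This proves the claim.

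Let $\gamma$ be a maximum point, and put $a=g(\gamma(0))\notin Z$ and $s=L(\gamma)-\varphi_m(\gamma(0))\geq0$.
By the definition of $w$, there is a unit vector $\mathbf v$ on which the Levi form of $w$ at $a$ is at least $C^{-1}e^{-c_0u(a)}-C$.
Take the family $\gamma_\lambda$ of Lemma \ref{lem-move}.
The functions
\[
\log\big(1+\cE_r(\gamma_\lambda)\big),\qquad\varphi_m(\gamma_\lambda(0)),\qquad\sum_j\log|\mathbf b(\gamma_\lambda(\zeta_j(\lambda)))|
\]
are subharmonic in $\lambda$.
For the first, this holds because $\cE_r(\gamma_\lambda)$ is the squared norm of a holomorphic map to a Hilbert space.
The third is the trace of a psh function along a finite covering of the $\lambda$-disc.

Average the inequality $\cG(\gamma_\lambda)\leq\cG(\gamma)$ over $|\lambda|=\varepsilon$, divide by $\varepsilon^2$, and let $\varepsilon\to0$.
Since $u$ is quasi-psh and $1\leq K\leq R$, Lemma \ref{lem-move} yields
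\[
e^{-2s}\big(C^{-1}e^{-c_0u(a)}-C\big)\leq C_2.
\]
Thus $-u(a)\leq C(1+s)$, and \eqref{eq-upper} gives $\cE_r(\gamma)\leq C(1+s)$.
Consequently,
\[
\cG(\gamma)\leq\log(1+s)-\frac KR\,s+C\leq\log\frac RK+C.
\]
Comparing this with \eqref{eq-lower}, we get $\log K\leq C$.
This is a contradiction, since $K$ was arbitrary.
\end{proof}

\subsection{The structure theorems}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-model}]
Take $\pi\colon Y\to X$ as in Proposition \ref{prop-lift}, and a quasi-\'etale cover $Y'\to Y$ as in Theorem \ref{thm-MZ}.
Let $Y'\to X'\to X$ be the Stein factorization.
The cover $X'\to X$ is quasi-\'etale, because $\pi$ is an isomorphism outside a subset of $X$ of codimension two.
Replace $X$ and $Y$ with $X'$ and $Y'$.
This preserves the pseudo-effectivity of $T_X$ and $T_Y(-\log E)$, as well as the lc and klt conditions.
We now have a fibration $f\colon Y\to T$ onto a torus with rationally connected very general fiber.
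By Proposition \ref{prop-klt}, it is flat with klt fibers.

We use two standard facts.
First, in a compact K\"ahler space, the pairs of points joined by a chain of rational curves form a countable union of closed analytic sets, since the components of the cycle space are compact.
So rational chain connectedness passes from the very general fiber of a map onto a torus to every fiber, provided that the fiber product of the map with itself is irreducible.
Second, a rationally chain connected compact klt K\"ahler variety is Moishezon \cite{Cam81}, hence projective \cite{Nam02}, and hence rationally connected \cite{HM07}.
As $f$ is flat with irreducible fibers, $Y\times_TY$ is irreducible.
Thus every fiber of $f$ is projective and rationally connected.

By \cite{Cam04}, there is an almost holomorphic map $X\dashrightarrow Q$ with connected fibers whose very general fiber is rationally chain connected and contains every rational curve meeting it.
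The induced map $Y\dashrightarrow Q$ is almost holomorphic, and its very general fiber is a union of fibers of $f$.
It therefore descends to an almost holomorphic map $T\dashrightarrow Q$.
A general fiber of the latter map is a connected submanifold of $T$ with trivial normal bundle, so it is a translate of a subtorus $T_0$.
Subtori are rigid, so $Q$ is bimeromorphic to $A=T/T_0$.
The map $\alpha\colon X\dashrightarrow A$ is thus almost holomorphic.
By Theorem \ref{thm-hol}, it is holomorphic.
This proves Theorem \ref{thm-model}.

The space $X\times_AX$ is the image of the irreducible space $Y\times_AY$.
Hence every fiber of $\alpha$ is rationally chain connected.
The pull-back $\eta$ of a generator of $K_A$ has no zero on $X_\reg$, by Corollary \ref{cor-val}.
Assertions (1), (2) and (4) of Theorem \ref{thm-main} now follow from Propositions \ref{prop-klt} and \ref{prop-desc} and from the second fact above.

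For (3), put $q=\dim A$.
Contraction with $\eta$ gives a surjection $\Lambda^{q+1}T_X\to T_{X/A}$ on $X_\reg$, so $T_{X/A}$ is pseudo-effective.
By Fubini's theorem, the countably many metrics involved restrict to singular Hermitian metrics on almost every fiber, with the same curvature bound.
A general fiber is normal and meets $X_\sing$ in codimension at least two.
This proves (3).
\end{proof}

\begin{rem}
If the cover $X$ in Theorem \ref{thm-main} is Cohen--Macaulay, then (1) and (2) imply that $\alpha$ is flat with normal fibers.
\end{rem}

\subsection{Examples}

\begin{proof}[Proof of Theorem \ref{thm-ex}]
Nef vector bundles on projective manifolds are pseudo-effective.
Pseudo-effectivity of the tangent sheaf also descends along birational morphisms of normal projective varieties, by the criterion \cite[Proposition 2.4]{Mat23}.

(1) Let $L$ be an ample line bundle on an elliptic curve.
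Let $X$ be the cone obtained by contracting the negative section of $Y=\PP(\cO\oplus L)$.
It is lc.
The logarithmic tangent bundle of $Y$ along its two natural sections is the pull-back of the Atiyah bundle of $L$, which is nef.
So $T_X$ is pseudo-effective.
Every quasi-\'etale cover of $X$ is again a cone over an elliptic curve.
Such a cone is rationally chain connected but not rationally connected.

(2) The construction uses a cohomology class of the type studied by Roberts \cite{Rob94}.
On $\PP^2$, let $\cS$ be the kernel of
\[
(x^4,y^4,z^4)\colon\cO(4)^{\oplus3}\longrightarrow\cO(8).
\]
It is globally generated by the Koszul relations, and it is equivariant under the diagonal torus of $\mathrm{GL}_3$.
The group $H^1(\cS(j))$ is the part of degree $8+j$ of $\C[x,y,z]/(x^4,y^4,z^4)$, and $H^2(\cS(1))=0$.
Put $\kappa=x^2y^3z^3\in H^1(\cS)$.
Then $x\kappa$ spans $H^1(\cS(1))\cong\C$.

Let $A$ be an abelian threefold with a very ample line bundle $L$, and let $t_1,t_2,t_3$ be general sections of $L$.
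Put $B=\PP^2\times A$, with projection $\mathrm{pr}\colon B\to A$.
The classes $\kappa\otimes t_i$ define an extension
\[
0\to\cS\boxtimes L\to V\to\cO_B^{\oplus3}\to0.
\]
Put $M=\cO(1)\boxtimes L$ and $\cW=V\otimes M$.
As $V$ is nef, $\cW$ is ample.
Choose $N=M^k$ with $k\geq1$ such that $\cW^\vee\otimes N$ is nef.
Let $Y=\PP(\cO_B\oplus\cW\oplus N)$ be the bundle of one-dimensional quotients.

We show that $T_Y$ is pseudo-effective.
Let $\mathfrak t$ be the Lie algebra of the diagonal torus, and put $\mathcal B=(\mathfrak t\otimes\cO_B)\oplus\mathrm{pr}^*\mathrm{At}(L)$, where $\mathrm{At}(L)$ is the Atiyah bundle.
This is an iterated extension of trivial bundles, and it maps generically onto $T_B$.
Its local sections act by first order operators on $\cS\boxtimes L$, on $\cO_B^{\oplus3}$ and on $M$.
Let $\mathcal A$ be the sheaf of pairs $(\beta,\nabla)$ of the following kind: $\beta$ is a section of $\mathcal B$, and $\nabla$ is a first order operator on $V$ with the same scalar symbol, which preserves $\cS\boxtimes L$ and induces $\beta$ on the subbundle and on the quotient.
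Since the extension splits locally, there is an exact sequence
\[
0\to(\cS\boxtimes L)^{\oplus3}\to\mathcal A\to\mathcal B\to0.
\]
Thus $\mathcal A$ is a nef vector bundle.
It acts on $\cO_B\oplus\cW\oplus N$, so its sections give vector fields on $Y$ that lift their symbols.
The nef bundle $(\cO_B\oplus\cW)^\vee\otimes N$ gives vertical vector fields, which span $T_{Y/B}$ at a general point.
Hence a nef bundle maps generically onto $T_Y$, as required.

The semiample line bundle $\cO_Y(1)\otimes L$ defines a birational morphism $Y\to X$ over $A$ onto a normal projective variety.
It contracts the section $B_0\cong B$ given by the quotient $\cO_B$ onto a copy of $A$, and it is an isomorphism elsewhere.
The sheaf $T_X$ is pseudo-effective, and $X$ contains the open set
\[
\Spec_A\bigoplus_{j\geq0}\mathrm{pr}_*\Sym^j(\cW\oplus N).
\]
If $X\to A$ were flat, then the direct summand $\mathrm{pr}_*\cW$ would be locally free.
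The group $H^2$ of $\cW$ vanishes on all fibers of $\mathrm{pr}$, so $R\mathrm{pr}_*\cW$ is locally a two-term complex of free modules.
Then $R^1\mathrm{pr}_*\cW$ would have projective dimension at most two.
However, the defining extension gives
\[
R^1\mathrm{pr}_*\cW\cong L^{2}\otimes\cO_A/(t_1,t_2,t_3),
\]
which has projective dimension three.
So $X\to A$ is not flat.

Finally, $B_0$ has codimension at least two in $Y$, so $\pi_1(Y\setminus B_0)=\pi_1(A)$.
Every quasi-\'etale cover of $X$ is therefore of the form $X\times_AA'$ with $A'\to A$ \'etale.
The fibers of its projection to $A'$ are rationally connected.
This projection is thus the only fibration onto a torus with rationally chain connected fibers, and it is not flat.
\end{proof}

\end{document}
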